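\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\DM{\mathrm{DM}}
\def\SH{\mathrm{SH}}
\def\KGL{\mathrm{KGL}}
\def\eff{\mathrm{eff}}
\def\Br{\mathrm{Br}}
\def\ind{\mathrm{ind}}
\def\vcd{\mathrm{vcd}}
\def\sgn{\mathrm{sgn}}
\def\Hom{\mathrm{Hom}}
\def\uHom{\underline{\mathrm{Hom}}}
\def\coker{\mathrm{coker}}
\def\lra{\longrightarrow}

\begin{document}

\title[Central simple algebras over real fields]{On the two-primary $K$-theory of central simple algebras over real fields}
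\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19D50; Secondary 14F42, 16K50, 11E10}
\keywords{Central simple algebras, motivic cohomology, reduced norms, orderings}

\begin{abstract}
Let $A$ be a central simple algebra of $2$-power index over a formally real field $F$ of virtual cohomological dimension at most two. We prove that, in positive weights, the motivic cohomology of $F$ twisted by $A$ differs from ordinary motivic cohomology only by sign conditions on Milnor $K$-theory, one for each ordering at which $A$ ramifies. For quaternion algebras this follows from work of Kahn and Levine. The general case is reduced to that of a biquaternion algebra ramified at the same orderings.

As an application, we compute the higher $K$-groups of these algebras over number fields with a real place. This extends the computation of Rognes and Weibel from fields to division algebras.
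\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $K$-theory of central simple algebras begins with two classical theorems on the reduced norm. Let $A$ be a central simple algebra over a number field $F$. Wang \cite{Wa} proved that the reduced norm $K_1(A)\to F^\times$ is injective. By the theorem of Hasse, Schilling and Maass, its image consists of the elements which are positive at the real places where $A$ ramifies. So $K_1(A)$ depends only on the ramification of $A$ at infinity. Both theorems hold over fields of virtual cohomological dimension two, cf. \cite{BP, Ya}. There is also a reduced norm on $K_2$ (\cite{MS, Su2}), which Bak and Rehmann \cite{BR} studied over global fields.

Much less is known in higher degrees. Over non-archimedean local fields, Suslin--Yufryakov \cite{SY} and Hesselholt--Larsen--Lindenstrauss \cite{HLL} compared the completed $K$-groups of a division algebra with those of its center. Over an arbitrary field, Kahn and Levine \cite{KL} constructed a spectral sequence
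\[
H^p(F,\Z_A(q))\Longrightarrow K_{2q-p}(A),
\]
where $\Z_A\subset\Z$ is the sheaf which records the index of $A$ over the extensions of $F$. They computed its initial term when the index of $A$ is square-free. Very recently, Matsukawa \cite{Ma} has constructed comparison maps of truncated $K$-theory spectra over local and global fields, which induce the reduced norms in degrees $1$ and $2$. He obtains an equivalence over local fields and studies the fiber over global fields.

This paper concerns formally real fields and the prime $2$. Here the cohomological dimension is infinite and the spectral sequence does not degenerate. Already for $A=F$ a real number field, the two-primary $K$-groups required a separate treatment, given by Rognes and Weibel \cite{RW}. We determine the initial term of the spectral sequence for algebras of arbitrary $2$-power index, and over number fields we determine all its differentials. The restriction on the index loses nothing at the prime $2$: by \cite{TV}, the groups $K_n(A)\otimes\Z_{(2)}$ depend only on the $2$-primary component of $A$.

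We write $\vcd(F)=\mathrm{cd}_2\,F(\sqrt{-1})$, and $X_F$ for the space of orderings of $F$. Let $U_A\subset X_F$ be the set of orderings $P$ such that $A$ is not split over the real closure $F_P$. An element of $K_q^M(F)$ has a signature, which is a function $X_F\to\Z/2$. The signature of $\{a_1,\dots,a_q\}$ is the characteristic function of the set where all the $a_i$ are negative. The following is our main result. It is proved in subsection \ref{ss:main}.

\begin{theorem}\label{T:main}
Let $F$ be a formally real field with $\vcd(F)\leq 2$, and let $A$ be a central simple $F$-algebra of $2$-power index. Let $q\geq1$. Then the map
\[
H^p(F,\Z_A(q))\lra H^p(F,\Z(q))
\]
is bijective for $p\neq q$. For $p=q$ it is injective, and its image is the group of elements of $K_q^M(F)$ whose signature vanishes on $U_A$.
\end{theorem}

The theorem applies to real number fields and to function fields of real surfaces. For $p=q=1$ it recovers the two theorems on $K_1$ recalled above. It also gives their analogues for $K_2$, see Corollary \ref{C:K2}.

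The proof has three steps. We first split Brauer classes by successive conics, a standard use of Merkurjev's theorem. Passing to the function field of a conic raises both the weight and the virtual cohomological dimension by one, so this step must be carried out in all dimensions. It shows that if $\vcd(F)\leq e$, then twisted motivic cohomology is detected on real closures in weights $\geq e$, and depends only on $U_A$ in weight $e-1$ (Theorems \ref{T:high} and \ref{T:signature}). Next, the local-global principle of Br\"ocker and Prestel shows that for $e=2$ every open and closed subset of $X_F$ is the ramification set of a biquaternion algebra. Finally, we treat biquaternion algebras in weight one by computing slices on a conic. This last computation adapts the method used in \cite{KL} for Severi--Brauer varieties.

Now let $F$ be a number field with $r_1>0$ real places and $r_2$ complex places. For an integer $j$, put
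\[
\Sigma_j=\begin{cases}\{\text{real places where $A$ is split}\},& j\text{ even},\\
\{\text{real places where $A$ is not split}\},& j\text{ odd}.\end{cases}
\]
Reduction modulo $2$ followed by restriction to the real closures defines maps
\[
\sigma_j^{p,q}: H^p(F,\Z(q))\lra(\Z/2)^{\Sigma_j}.
\]

\begin{theorem}\label{T:nf}
Let $A$ be a central simple algebra of $2$-power index over $F$, and let $j\geq0$. Then
\[
K_{4j+1}(A)\simeq\ker\sigma_{j+1}^{1,2j+1},\qquad K_{4j+2}(A)\simeq\ker\sigma_{j+1}^{2,2j+2},
\]
and there are exact sequences
\[
0\lra(\Z/2)^{\Sigma_j}\lra K_{4j+3}(A)\lra H^1(F,\Z(2j+2))\lra0,
\]
\[
0\lra\coker\,\sigma_j^{1,2j+3}\lra K_{4j+4}(A)\lra H^2(F,\Z(2j+3))\lra0.
\]
\end{theorem}

We do not determine the class of the last extension. In odd degrees the answer is completely explicit. Let $w_q$ be the order of $H^0(F,\Q/\Z(q))$.

\begin{corollary}\label{C:odd}
In the situation of Theorem \ref{T:nf}, the following hold.
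\begin{enumerate}
\item For $j\geq1$, the group $K_{4j+1}(A)$ is $\Z^{r_1+r_2}\oplus\Z/2$ if $\Sigma_{j+1}$ is empty, and $\Z^{r_1+r_2}$ otherwise.
\item For $j\geq0$, the group $K_{4j+3}(A)$ is $\Z^{r_2}\oplus\Z/w_{2j+2}$ if $\Sigma_j$ is empty, and
\[
\Z^{r_2}\oplus\Z/2w_{2j+2}\oplus(\Z/2)^{|\Sigma_j|-1}
\]
otherwise.
\end{enumerate}
\end{corollary}

For example, if $F=\Q$ and $A$ ramifies at infinity, then
\[
K_3(A)\simeq\Z/24,\quad K_5(A)\simeq\Z\oplus\Z/2,\quad K_7(A)\simeq\Z/480,\quad K_9(A)\simeq\Z,
\]
whatever the $2$-power index and the finite ramification of $A$ may be.

The paper is organized as follows. Section 2 collects the results we use on motives and on orderings. Section 3 reviews the case of quaternion algebras. In section 4 we carry out the induction over conics. In section 5 we prove Theorem \ref{T:main}. Section 6 contains the applications to number fields.

\section{Twisted motivic cohomology and orderings}

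This section fixes notation and states the known results on which we rely. All fields have characteristic zero.

\subsection{Motives}\label{ss:motives}
Let $\DM^{\eff}(k)\subset\DM(k)$ be Voevodsky's categories of motives over a field $k$, with arbitrary direct sums. For a smooth $k$-scheme $X$ we put $H^p(X,M)=\Hom(M(X),M[p])$. We extend this by colimits to filtered colimits of smooth $k$-algebras, in particular to field extensions. We use the following facts, cf. \cite{V1, MVW, De, V2}.

\begin{enumerate}
\item[(a)] The motives of smooth projective varieties generate $\DM^{\eff}(k)$ as a localizing subcategory. If $X$ is smooth and projective of pure dimension $d$, the dual of $M(X)$ is $M(X)(-d)[-2d]$. In particular
\[
H^p(k,M\otimes M(X))=H^{p+2d}(X,M(d)).
\]
\item[(b)] For $X$ smooth there is a coniveau spectral sequence, natural for \'etale maps,
\[
E_1^{c,s}=\bigoplus_{x\in X^{(c)}}H^{s-c}(k(x),M(-c))\Longrightarrow H^{c+s}(X,M).
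\]
\item[(c)] A \emph{homotopy sheaf} is a homotopy invariant Nisnevich sheaf with transfers. Its sections on a connected smooth scheme inject into the generic stalk. If $\Fc$ is a homotopy sheaf, then $H^p(k,\Fc(q))=0$ for $p>q$. Moreover $H^q(k,\Z(q))=K_q^M(k)$. Hence $K_q^M(k)$ surjects onto $H^q(k,\Fc(q))$ when $\Fc$ is a quotient of $\Z$.
\item[(d)] (Beilinson--Lichtenbaum.) For $X$ smooth, the cone of
\[
R\Gamma(X,\Z/m(q))\lra R\Gamma_{\mathrm{et}}(X,\mu_m^{\otimes q})
\]
has cohomology only in degrees $>q$.
\end{enumerate}

\subsection{The sheaves $\Z_A$}
Let $A$ be a central simple $k$-algebra. For $X$ smooth and connected put
\[
\Z_A(X)=\ind(A_{k(X)})\Z\subset\Z.
\]
By \cite{KL} this is a subsheaf with transfers of $\Z$. We set $Q_A=\Z/\Z_A$. We also use sums, intersections and quotients of such sheaves. They are all birational, that is, their sections do not change on passing to a dense open subset. They have no higher Nisnevich cohomology on smooth schemes, and their formation commutes with extension of $k$.

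Let $u:\DM(k)\to\SH(k)$ be the Eilenberg--MacLane functor. In both categories we write $f_q$ for the $q$-effective cover and $s_q=f_q/f_{q+1}$ for the slice. The functor $u$ preserves $q$-effective objects, because it preserves sums and the motivic cohomology spectrum is effective (\cite{V3, RO}). By adjunction it also preserves their right orthogonals. So it commutes with $f_q$ and $s_q$.

\begin{theorem}[\cite{KL} Theorem 1; see also \cite{ENY}]\label{T:KL}
The presheaf $X\mapsto K(X;A)$ is represented by a Bott periodic spectrum $\KGL^A\in\SH(k)$, and $s_q\KGL^A\simeq u(\Z_A(q)[2q])$. The slice spectral sequence
\begin{equation}\label{E:ss}
H^p(k,\Z_A(q))\Longrightarrow K_{2q-p}(A),\qquad q\geq0,
\end{equation}
converges strongly.
\end{theorem}

We number the differentials so that $d_r$, for $r\geq2$, changes $(p,q)$ by $(2r-1,r-1)$. There is a similar spectral sequence with finite coefficients. Smashing the slice tower with $[-1]:S^0\to\mathbb{G}_m$ and using Bott periodicity shows that the differentials commute, up to sign, with multiplication by
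\[
\rho=\{-1\}\in H^1(k,\Z(1)).
\]

\subsection{Orderings and Galois cohomology}
We write $H^q(k)=H^q(k,\Z/2)=K_q^M(k)/2$. For a profinite set $U$, let $\Cc(U)$ be the ring of continuous functions $U\to\Z/2$. Restriction to the real closures gives a multiplicative map $\sgn:H^q(k)\to\Cc(X_k)$. By \cite{AEJ} it induces an isomorphism
\begin{equation}\label{E:AEJ}
\varinjlim\big(H^0(k)\xrightarrow{\rho}H^1(k)\xrightarrow{\rho}\cdots\big)\simeq\Cc(X_k).
\end{equation}

\begin{lemma}\label{L:sgn}
If $\vcd(k)\leq e$, then $\sgn:H^q(k)\to\Cc(X_k)$ is surjective for $q\geq e$ and bijective for $q>e$.
\end{lemma}

\begin{proof}
This is clear if $-1$ is a square. Otherwise let $k'=k(\sqrt{-1})$. The exact sequence
\[
H^q(k')\lra H^q(k)\xrightarrow{\ \rho\ }H^{q+1}(k)\lra H^{q+1}(k')
\]
shows that $\rho$ is surjective for $q\geq e$ and bijective for $q>e$. Now apply \eqref{E:AEJ}.
\end{proof}

\begin{theorem}[\cite{OVV} Theorems 2.1 and 3.3]\label{T:OVV}\leavevmode
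\begin{enumerate}
\item Let $B$ be a quaternion algebra with conic $C$. The kernel of multiplication by $[B]\in H^2(k)$ on $H^q(k)$ is the sum of the images of the norm maps $H^q(k(x))\to H^q(k)$, where $x$ runs through the closed points of $C$.
\item The annihilator in $H^\ast(k)$ of a nonzero pure symbol is generated, as an ideal, by elements of degree one.
\end{enumerate}
\end{theorem}

We call a Brauer class, or an algebra, \emph{indefinite} if it is split over every real closure of the base field. This property is preserved by all field extensions.

\begin{corollary}\label{C:symbols}
A class $\beta\in\Br(k)$ of order $2$ is a sum of quaternion classes. If $\beta$ is indefinite, these can be taken to be indefinite.
\end{corollary}

\begin{proof}
The first assertion is Merkurjev's theorem. It gives the second when $X_k$ is empty. Suppose that $X_k$ is not empty and that $\beta$ is indefinite. By \eqref{E:AEJ} we have $\rho^n\beta=0$ for some $n\geq 1$, and $\rho^n\neq0$. So $\beta=\sum(a_i)(b_i)$ with $\rho^n(a_i)=0$. Each $a_i$ is then positive at every ordering.
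\end{proof}

\section{Quaternion algebras}

The next proposition is the quaternion case of results of Kahn and Levine \cite{KL}. We include the short proof, since everything below is built on it.

\begin{proposition}\label{P:quat}
Let $B$ be a quaternion algebra over $k$ with conic $C$.
\begin{enumerate}
\item There is a distinguished triangle
\begin{equation}\label{E:conic}
\Z(1)[2]\lra M(C)\lra\Z_B\lra\Z(1)[3].
\end{equation}
\item Let $q\geq0$. Then $H^p(k,Q_B(q))=0$ for $p\neq q$. Multiplication by $[B]$ on $K_q^M(k)$ induces an isomorphism
\[
H^q(k,Q_B(q))\simeq[B]\cdot H^q(k)\subset H^{q+2}(k).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first map is dual to the structure map $M(C)\to\Z$. Over an extension $k'$ it induces the pullback
\[
H^{p+2}(k',\Z(1))\lra H^{p+2}(C_{k'},\Z(1)).
\]
So its cone is a sheaf, with value $\mathrm{Pic}(C_{k'})$ at $k'$. The structure map factors through this cone, since $\Hom(\Z(1)[2],\Z)=0$. It induces the degree, which identifies $\mathrm{Pic}(C_{k'})$ with $\Z_B(k')$.

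(2) For a compact effective motive $M$, let $\Delta(M)$ be the cone of
\[
R\Gamma(k,M/2)\lra R\Gamma\big(\mathrm{Gal}(\bar k/k),R\Gamma(\bar k,M/2)\big).
\]
For $M=M(C)(q)$ this is the map $R\Gamma(C,\Z/2(q+1))[2]\to R\Gamma_{\mathrm{et}}(C,\Z/2)[2]$, by duality and Hochschild--Serre. By \ref{ss:motives}(d), the complex $\Delta(\Z(q))$ lies in degrees $\geq q+1$, while $\Delta(\Z(q+1)[2])$ and $\Delta(M(C)(q))$ lie in degrees $\geq q$. By \eqref{E:conic}, $\Delta(\Z_B(q))$ lies in degrees $\geq q-1$, and hence $\Delta(Q_B(q))$ lies in degrees $\geq q-2$.

The sheaf $Q_B$ vanishes over $\bar k$. Therefore $R\Gamma(k,Q_B(q)/2)=\Delta(Q_B(q))[-1]$ lies in degrees $\geq q-1$. Since $2$ kills $Q_B$, the cone $Q_B/2$ is $Q_B\oplus Q_B[1]$. So $H^p(k,Q_B(q))=0$ for $p<q$. The case $p>q$ is \ref{ss:motives}(c).

Finally, \eqref{E:conic} shows that $H^q(k,Q_B(q))$ is the cokernel of
\[
H^{q+2}(C,\Z(q+1))\lra K_q^M(k).
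\]
By \ref{ss:motives}(b), the image is generated by the norms from closed points of $C$. It contains $2K_q^M(k)$, so Theorem \ref{T:OVV}(1) applies.
\end{proof}

In particular, if $k$ is real closed and $B=(-1,-1)$, then the signature identifies $H^q(k,Q_B(q))$ with $\Z/2$.

\section{Algebras over fields of finite virtual cohomological dimension}

In this section we fix a field $F$ and an integer $e\geq1$ with $\vcd(F)\leq e$. The letter $E$ denotes a finitely generated extension of $F$. We put $e(E)=e+\mathrm{trdeg}(E/F)$, so that $\vcd(E)\leq e(E)$.

\subsection{The algebra of real closures}
Let $G=\mathrm{Gal}(\bar F/F)$, and let $I\subset G$ be the set of elements of order $2$. By Artin--Schreier theory, $I$ is closed, the centralizer of $\iota\in I$ is $\{1,\iota\}$, and the conjugacy classes in $I$ correspond to the orderings of $F$. The profinite $G$-set $I$ defines an $F$-algebra
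\[
R=\varinjlim R_i,
\]
with each $R_i$ finite \'etale over $F$. Its spectrum is profinite, and its local rings are the real closures $F_P$, one for each $P\in X_F$. A cohomology class which vanishes on all the local rings vanishes on the members of a finite open and closed partition of the spectrum. Hence, for every motive $M$, the map
\begin{equation}\label{E:stalks}
H^p(R,M)\lra\prod_{P\in X_F}H^p(F_P,M)
\end{equation}
is injective. We write $E_R=E\otimes_FR$.

\begin{lemma}\label{L:R}
Let $B$ be a quaternion algebra over $E$. For $q\geq e(E)$, the map $[B]\cdot H^q(E)\to[B]\cdot H^q(E_R)$ is bijective.
\end{lemma}

\begin{proof}
Each $\iota\in I$ has exactly one fixed point in $I$. So there is exactly one $F$-homomorphism from $R$ to any real closed extension of $F$. It follows that $\varprojlim X_{E\otimes R_i}\to X_E$ is a continuous bijection of profinite sets, hence a homeomorphism.

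Apply Lemma \ref{L:sgn} to the factors of $E\otimes R_i$ and pass to the limit. The signature maps $H^q(E_R)$ onto $\Cc(X_E)$, and it maps $H^{q+2}(E_R)$ isomorphically to $\Cc(X_E)$. The same holds for $E$. So both groups in the statement are identified with $\Cc(U_B)$.
\end{proof}

\subsection{D\'evissage along conics}
We run one argument in two settings.

\begin{definition}
Let $M\in\DM^{\eff}(E)$.
\begin{enumerate}
\item[(I)] In the first setting, put $h^p(E,M)=H^p(E,M)$ and $q_0(E)=e(E)-1$. A Brauer class is called admissible if it is indefinite.
\item[(II)] In the second setting, let $h^p(E,M)$ be the cohomology of the fiber of $R\Gamma(E,M)\to R\Gamma(E_R,M)$, and put $q_0(E)=e(E)$. Every Brauer class is called admissible.
\end{enumerate}
In either setting, $M$ is called negligible if $h^p(E,M(q))=0$ for all $p$ and all $q\geq q_0(E)$.
\end{definition}

The negligible motives form a localizing subcategory of $\DM^{\eff}(E)$.

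\begin{lemma}\label{L:niveau}
Let $X$ be smooth and projective over $E$. If $M_{E(x)}$ is negligible for every point $x\in X$, then $M\otimes M(X)$ is negligible.
\end{lemma}

\begin{proof}
We may assume that $X$ is connected, of dimension $d$. Let $q\geq q_0(E)$. By duality we must consider $H^\ast(X,M(q+d))$. A point $x$ of codimension $c$ contribut to the coniveau spectral sequence through the groups $H^\ast(E(x),M(q+d-c))$, and
\[
q+d-c\geq q_0(E(x)).
\]
In setting (I) the $E_1$-term therefore vanishes.

In setting (II), compare with the colimit of the spectral sequences of the schemes $X\otimes_FR_i$. On $E_1$-terms we get the sum over $x$ of the maps
\[
H^\ast(E(x),M(q+d-c))\lra H^\ast(E(x)_R,M(q+d-c)),
\]
and these are bijective. In both settings we conclude because the spectral sequences have only $d+1$ columns.
\end{proof}

\begin{lemma}\label{L:ideal}
Let $B$ be an admissible quaternion algebra over $E$. Then $M\otimes Q_B$ is negligible for every $M\in\DM^{\eff}(E)$.
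\end{lemma}

\begin{proof}
We first show that $Q_B$ is negligible. By Proposition \ref{P:quat}, only the groups $[B]\cdot H^q(E)$ are involved. In setting (I) we have $q+2>e(E)$. So the signature is injective on $H^{q+2}(E)$, and $[B]\cdot H^q(E)=0$. In setting (II) we apply Lemma \ref{L:R}.

The same holds over every finitely generated extension of $E$. By Lemma \ref{L:niveau}, the motive $M(X)\otimes Q_B$ is negligible for $X$ smooth and projective. Such $M(X)$ generate $\DM^{\eff}(E)$.
\end{proof}

\begin{proposition}\label{P:devissage}
Let $\alpha\in\Br(E)$ be an admissible class of $2$-power order. Let $\Fc$ be a homotopy sheaf over $E$ such that $\Fc_{E'}=0$ for every finitely generated extension $E'$ of $E$ which splits $\alpha$. Then $\Fc$ is negligible.
\end{proposition}

\begin{proof}
If $\alpha=0$ then $\Fc=0$. Otherwise let $2^r$ be the order of $\alpha$. By Corollary \ref{C:symbols} we can write
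\[
2^{r-1}\alpha=[B_1]+\dots+[B_n]
\]
with admissible quaternion algebras $B_i$. Take $n$ minimal. We argue by induction on $(r,n)$ in the lexicographic order, for all $E$ simultaneously.

Put $B=B_1$, and let $C$ be its conic. For every point $x$ of $C$, closed or not, $B$ splits over $E(x)$. Thus $\alpha_{E(x)}$ is zero or has a smaller pair $(r,n)$, and $\Fc_{E(x)}$ is negligible. By Lemma \ref{L:niveau}, $\Fc\otimes M(C)$ is negligible. By Lemma \ref{L:ideal}, so is $\Fc\otimes Q_B$. The triangle \eqref{E:conic} and the definition of $Q_B$ now give, for $q\geq q_0(E)$,
\[
h^p(E,\Fc(q))\simeq h^p(E,\Fc\otimes\Z_B(q))\simeq h^{p+3}(E,\Fc(q+1)).
\]
Hence $h^p(E,\Fc(q))\simeq h^{p+3m}(E,\Fc(q+m))$ for all $m\geq0$. By \ref{ss:motives}(c), the right hand side vanishes as soon as $p+3m>q+m+1$.
\end{proof}

\subsection{Weights at least $e-1$}
All algebras in this subsection are central simple over $F$, of $2$-power index.

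\begin{theorem}\label{T:high}
Let $S=\Z_{A_1}+\dots+\Z_{A_m}$ with $m\geq1$, and put $V=U_{A_1}\cap\dots\cap U_{A_m}$. Let $q\geq e$. Then $H^p(F,(\Z/S)(q))=0$ for $p\neq q$, and the signature on $K_q^M(F)$ induces an isomorphism
\[
H^q(F,(\Z/S)(q))\simeq\Cc(V).
\]
\end{theorem}

\begin{proof}
The sheaf $\Z/S$ vanishes over every field which splits $A_1$. By Proposition \ref{P:devissage} in setting (II), and by \eqref{E:stalks}, the map
\[
H^p(F,(\Z/S)(q))\lra\prod_PH^p(F_P,(\Z/S)(q))
\]
is injective. Over $F_P$ the sheaf $\Z/S$ is zero if $P\notin V$, and it is $Q_{(-1,-1)}$ if $P\in V$. Proposition \ref{P:quat} gives the vanishing for $p\neq q$. It also identifies $H^q(F,(\Z/S)(q))$, which is a quotient of $K_q^M(F)$, with the image of $K_q^M(F)$ in $\Cc(V)$. This image is all of $\Cc(V)$ by Lemma \ref{L:sgn}, as $V$ is open and closed.
\end{proof}

\begin{theorem}\label{T:signature}
If $U_A=U_{A'}$, then $H^p(F,Q_A(q))\simeq H^p(F,Q_{A'}(q))$ for all $p$ and all $q\geq e-1$. In particular, these groups vanish when $U_A$ is empty.
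\end{theorem}

\begin{proof}
The class $\alpha=[A]-[A']$ is indefinite. Put $N=\Z_A\cap\Z_{A'}$. The sheaves $\Z_A/N$ and $\Z_{A'}/N$ vanish over every field which splits $\alpha$. By Proposition \ref{P:devissage} they are negligible in setting (I). So both groups are isomorphic to $H^p(F,(\Z/N)(q))$.
\end{proof}

\section{Algebras over fields of virtual cohomological dimension two}

For $e=2$, Theorem \ref{T:high} leaves only weight one to be treated. The comparison with $R$ fails there, because $F^\times\to\Cc(X_F)$ need not be surjective; the field $\R(x,y)$ is an example. Instead we use Theorem \ref{T:signature} to replace $A$ by an algebra of degree four.

\subsection{Ramification sets of biquaternion algebras}
We refer to \cite{Lam} for the standard facts on quadratic forms. A form is \emph{strongly anisotropic} if all its multiples are anisotropic. We need the following local-global principle.

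\begin{theorem}[Br\"ocker \cite{Br}, Prestel \cite{Pr}]\label{T:BrPr}
Let $\varphi$ be a strongly anisotropic form over a formally real field. Suppose that $\varphi$ is indefinite at every ordering. Then there is a valuation with formally real residue field for which $\varphi$ has at least two nonzero residue forms, and all its residue forms are strongly anisotropic.
\end{theorem}

It gives the following bound, of a kind familiar from Br\"ocker's work on the stability index.

\begin{lemma}\label{L:dim}
Let $k$ be formally real with $\vcd(k)\leq e$, where $e\in\{1,2\}$. Let $\varphi$ be a strongly anisotropic form over $k$ all of whose signatures have absolute value at most $m$. Then $\dim\varphi\leq em$.
\end{lemma}

\begin{proof}
If $\varphi$ is definite at some ordering, then $\dim\varphi\leq m$. Otherwise choose a valuation as in Theorem \ref{T:BrPr}, with value group $\Gamma$ and residue field $\kappa$. Put $t=\dim_{\mathbb{F}_2}\Gamma/2\Gamma$. Then $t\geq1$. The pro-$2$ part of the inertia group is $\Z_2^t$, so
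\[
t+\vcd(\kappa)\leq e.
\]
Represent the classes $\gamma\in\Gamma/2\Gamma$ by products of lifts of a basis, and let $\varphi_\gamma$ be the corresponding residue forms. Fix an ordering of $\kappa$, and let $a_\gamma$ be the signature of $\varphi_\gamma$ at it. By the Baer--Krull theorem, for every character $\chi:\Gamma/2\Gamma\to\{\pm1\}$ the sum $\sum\chi(\gamma)a_\gamma$ is a signature of $\varphi$. Thus
\begin{equation}\label{E:chi}
\Big|\sum_\gamma\chi(\gamma)a_\gamma\Big|\leq m\quad\text{for all }\chi.
\end{equation}

Suppose first that $\vcd(\kappa)=0$. By Lemma \ref{L:sgn}, $\kappa$ has a unique ordering. Its positive elements are then sums of squares. So each $\varphi_\gamma$ is definite, and $\dim\varphi=\sum|a_\gamma|$. If $t=1$, this is at most $m$ by \eqref{E:chi}. This completes the case $e=1$. If $t=2$, averaging the square of \eqref{E:chi} over $\chi$ gives $\sum a_\gamma^2\leq m^2$. Hence $\sum|a_\gamma|\leq2m$.

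In the remaining case, $e=2$, $t=1$ and $\vcd(\kappa)=1$. By \eqref{E:chi}, all signatures of the two residue forms have absolute value at most $m$. By the case $e=1$, each of these forms has dimension at most $m$.
\end{proof}

\begin{proposition}\label{P:biquat}
Let $F$ be formally real with $\vcd(F)\leq2$. Every open and closed subset $U\subset X_F$ is of the form $U_{B\otimes B'}$ for two quaternion algebras $B$ and $B'$.
\end{proposition}

\begin{proof}
We first find a form with signature $4\cdot1_U$. The set $U$ is a finite disjoint union of sets $\{a_1<0,\dots,a_n<0\}$ with $n\geq2$. The Pfister form $\bigotimes_i\langle1,-a_i\rangle$ has signature $2^n$ on such a set and $0$ elsewhere. For $n\geq3$, an $n$-fold Pfister form becomes hyperbolic over $F(\sqrt{-1})$, since $\mathrm{cd}_2\,F(\sqrt{-1})\leq2$. It is therefore twice an $(n-1)$-fold Pfister form. So each of our sets is the support of the signature of a $2$-fold Pfister form. The sum of these forms has signature $4\cdot1_U$.

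Now let $\psi=\langle c_1,\dots,c_d\rangle$ have minimal dimension among the forms with signature $4\cdot1_U-2$. It is strongly anisotropic. Indeed, suppose that $\sum c_is_i=0$, where the $s_i$ are sums of squares, not all zero. Replacing $c_i$ by $c_is_i$ whenever $s_i\neq0$ gives an isotropic form with the same dimension and signature. This contradicts minimality.

All signatures of $\psi$ are $\pm2$. So $d$ is even, and $d\leq4$ by Lemma \ref{L:dim}. Adding $\langle1,1\rangle$, and a hyperbolic plane if $d=2$, gives a form $\theta$ of dimension $6$ with signature $4\cdot1_U$. Its determinant is negative at every ordering. After multiplying one diagonal entry by $-\det\theta$, we may assume that $\det\theta=-1$ modulo squares.

Then $\theta$ is similar to an Albert form
\[
\langle-a,-b,ab,a',b',-a'b'\rangle.
\]
Put $B=(a,b)$ and $B'=(a',b')$. The Albert form has signature $4(1_{U_B}-1_{U_{B'}})$. So $U$ is the symmetric difference of $U_B$ and $U_{B'}$, which is $U_{B\otimes B'}$.
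\end{proof}

\subsection{Slices on a conic}
Let $B$ and $B'$ be quaternion algebras over a field $F$, and let $C$ be the conic of $B$. In this subsection and the next we put
\[
A=B\otimes B',\qquad S=\Z_A+\Z_{B'},\qquad N=\Z_A\cap\Z_{B'}.
\]
There is an exact sequence
\begin{equation}\label{E:MV}
0\lra\Z/N\lra Q_A\oplus Q_{B'}\lra\Z/S\lra0.
\end{equation}

The sheaves $S$ and $N$ have a second description. Let $k$ be an extension of $F$. By Witt's theorem, $B'$ splits over $k(C)$ if and only if $B'_k$ or $A_k$ is split. Hence
\begin{equation}\label{E:S}
S(k)=\ind(B'_{k(C)})\Z.
\end{equation}
By Albert's theorem, two quaternion division algebras have a common quadratic splitting field unless their tensor product is a division algebra. Hence
\begin{equation}\label{E:N}
N(k)=\deg CH_0((C\times C')_k),
\end{equation}
where $C'$ is the conic of $B'$. Indeed, both sides are $\Z$ if $B_k$ and $B'_k$ are split, $4\Z$ if $A_k$ is a division algebra, and $2\Z$ otherwise. In particular $N\subset\Z_B$.

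\begin{proposition}\label{P:triangle}
There is a distinguished triangle
\begin{equation}\label{E:triangle}
(\Z/S)(1)[2]\lra Q_{B'}\otimes M(C)\lra\Z_B/N\lra(\Z/S)(1)[3],
\end{equation}
whose first map is compatible with the map $\Z(1)[2]\to M(C)$ of \eqref{E:conic}.
\end{proposition}

\begin{proof}
Put $M=\Z_{B'}\otimes M(C)$. We compute $f_1$ and $s_0$ of the map $M\to M(C)$.

For an effective motive we have $f_1M=\uHom^{\eff}(\Z(1)[2],M)(1)[2]$, cf. \cite{HK}. By duality,
\[
\Hom(M(X)(1)[2],M[i])=H^i(X\times C,\Z_{B'}).
\]
This group is zero for $i\neq0$, and it is $S(X)$ for $i=0$ by \eqref{E:S}. So $f_1M=S(1)[2]$. As $S$ is birational, $f_2M=0$. In the same way $f_1M(C)=\Z(1)[2]$, and $f_1M\to f_1M(C)$ is induced by the inclusion $S\subset\Z$. By \eqref{E:conic}, $s_0M(C)=\Z_B$.

We claim that $s_0M$ is a torsion-free sheaf placed in degree $0$. It has no cohomology sheaves in positive degrees, being the cone of $S(1)[2]\to M$. For the other degrees we use $K$-theory. Consider the spectrum
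\[
\mathcal E=\uHom(C_+,\KGL^{B'}).
\]
Quillen's computation of the $K$-theory of a conic (\cite{Q} section 8; see \cite{Pa} for the version with coefficients) gives $\mathcal E\simeq\KGL^{B'}\oplus\KGL^A$. By Theorem \ref{T:KL},
\[
s_0\mathcal E\simeq u(\Z_{B'}\oplus\Z_A).
\]

On the other hand, we can apply $s_0\uHom(C_+,-)$ to the slice tower of $\KGL^{B'}$. The dual of $C_+$ is the Thom spectrum of $-T_C$, which is $(-1)$-effective. So $\uHom(C_+,f_2\KGL^{B'})$ is $1$-effective, and its zero slice vanishes. The spectrum $\uHom(C_+,\KGL^{B'}/f_0\KGL^{B'})$ is right orthogonal to the effective spectra, so its zero slice vanishes too. The two remaining layers give
\[
\uHom(C_+,s_1\KGL^{B'})=u(M),\qquad\uHom(C_+,s_0\KGL^{B'})=u(M(-1)[-2]).
\]
Their zero slices are $u(s_0M)$ and $u(S)$. We obtain a distinguished triangle
\[
u(s_0M)\lra u(\Z_{B'}\oplus\Z_A)\lra u(S)\lra u(s_0M)[1].
\]
Take homotopy groups at a finitely generated extension $k$ of $F$. We find that $H^i(k,s_0M)=0$ for $i<0$, and that $H^0(k,s_0M)$ embeds in $\Z^2$. This proves the claim.

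The map $s_0M\to s_0M(C)=\Z_B$ becomes an isomorphism after inverting $2$, since $\Z_{B'}\to\Z$ does. By the claim it is injective. By \eqref{E:conic} for $C'$, the composite
\[
M(C'\times C)\lra M\lra s_0M
\]
is surjective on zeroth cohomology sheaves. So the image of $s_0M$ in $\Z_B\subset\Z$ is the sheaf of degrees of zero-cycles on $C\times C'$. By \eqref{E:N}, $s_0M=N$.

The cone of $M\to M(C)$ is $Q_{B'}\otimes M(C)$. We have shown that its $1$-effective cover is $(\Z/S)(1)[2]$ and that its zero slice is $\Z_B/N$. This gives \eqref{E:triangle}.
\end{proof}

\subsection{Biquaternion algebras in weight one}
We now assume that $\vcd(F)\leq2$. Twisting the first map of \eqref{E:triangle} by $\Z(1)$ and using duality, we get maps
\[
\lambda^i:H^i(F,(\Z/S)(2))\lra H^i(C,Q_{B'}(2)).
\]

\begin{lemma}\label{L:lambda}
The map $\lambda^i$ is bijective for $i\leq2$, and its source is zero for $i>2$.
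\end{lemma}

\begin{proof}
Put $V=U_A\cap U_{B'}=U_{B'}\setminus U_B$. By Theorem \ref{T:high}, the source vanishes for $i\neq2$. For $i=2$ it is the quotient $\Cc(V)$ of $K_2(F)$.

By Proposition \ref{P:quat}, the only cohomology sheaf of $Q_{B'}(2)$ is in degree $2$. So the target vanishes for $i<2$, and we have injections
\[
H^2(C,Q_{B'}(2))\hookrightarrow H^2(F(C),Q_{B'}(2))\hookrightarrow H^4(F(C))\hookrightarrow\Cc(X_{F(C)}).
\]
The last one comes from Lemma \ref{L:sgn}, since $\vcd(F(C))\leq3$. Every function in the image vanishes at the orderings which do not lie over $U_{B'}$.

Restriction of orderings is a continuous surjection
\[
\pi:X_{F(C)}\lra X_F\setminus U_B.
\]
Under the identifications above, $\lambda^2$ is extension by zero followed by pullback along $\pi$. Hence it is injective.

Let $\xi\in H^2(C,Q_{B'}(2))$, and let $P\notin U_B$. Then $C_{F_P}\simeq\mathbb P^1$, and
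\[
H^2(\mathbb P^1_{F_P},Q_{B'}(2))=H^2(F_P,Q_{B'}(2))\oplus H^0(F_P,Q_{B'}(1))=H^2(F_P,Q_{B'}(2)).
\]
Every ordering of $F(C)$ over $P$ extends to $F_P(C)$. So the function attached to $\xi$ is constant on the fibers of $\pi$. A continuous surjection of compact Hausdorff spaces is a quotient map. The function therefore descends to a continuous function on $X_F\setminus U_B$, supported on $V$. This shows that $\lambda^2$ is surjective.
\end{proof}

\begin{proposition}\label{P:weightone}
For $A=B\otimes B'$ we have $H^p(F,Q_A(1))=0$ for all $p\leq0$.
\end{proposition}

\begin{proof}
Let $p\leq0$. The triangle \eqref{E:triangle} gives an exact sequence
\[
H^{p-3}(F,\Z_B/N)\lra H^p(F,(\Z/S)(1))\lra H^p(C,Q_{B'}(1)).
\]
The first group vanishes because $\Z_B/N$ is a sheaf. The last one vanishes because the only cohomology sheaf of $Q_{B'}(1)$ is in degree $1$. So $H^p(F,(\Z/S)(1))=0$.

Twisting \eqref{E:triangle} by $\Z(1)$ gives an exact sequence
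\[
0\lra\coker\,\lambda^{p+2}\lra H^p(F,(\Z_B/N)(1))\lra\ker\lambda^{p+3}\lra0.
\]
The outer terms vanish by Lemma \ref{L:lambda}. The sheaf $\Z/N$ is an extension of $Q_B$ by $\Z_B/N$. By Proposition \ref{P:quat} we get $H^p(F,(\Z/N)(1))=0$. The assertion now follows from \eqref{E:MV}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{ss:main}
Let $A$ be any algebra of $2$-power index over $F$. By the sequence $0\to\Z_A\to\Z\to Q_A\to0$ and \ref{ss:motives}(c), it suffices to prove two statements:
\begin{enumerate}
\item[(i)] $H^p(F,Q_A(q))=0$ for $p<q$;
\item[(ii)] an element of $K_q^M(F)$ vanishes in $H^q(F,Q_A(q))$ if and only if its signature vanishes on $U_A$.
\end{enumerate}
For $q\geq2$ they are contained in Theorem \ref{T:high}. Let $q=1$.

By Proposition \ref{P:biquat} there is a biquaternion algebra $A'$ with $U_{A'}=U_A$. Statement (i) follows from Theorem \ref{T:signature} and from Proposition \ref{P:weightone} applied to $A'$.

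In (ii), the condition is necessary by restriction to the real closures. Conversely, let $a\in F^\times$ be positive on $U_A$. Consider the \'etale algebra $L=F[t]/(t^2+a)$. The element $a$ is negative at each ordering of a factor of $L$. So none of these orderings lies over $U_A$, and $A$ is indefinite over each factor of $L$. By Theorem \ref{T:signature}, $H^1(L,Q_A(1))=0$. Now $a=N_{L/F}(t)$, and the map $\Z(1)\to Q_A(1)$ commutes with transfers. Hence the class of $a$ in $H^1(F,Q_A(1))$ is zero.\qed

\begin{corollary}\label{C:K2}
Let $F$ and $A$ be as in Theorem \ref{T:main}. For $n=1,2$, the reduced norm identifies $K_n(A)$ with the group of elements of $K_n(F)$ whose signature vanishes on $U_A$. In particular $SK_2(A)=0$.
\end{corollary}

\begin{proof}
By the theorem, $H^p(F,\Z_A(1))=0$ for $p\neq1$. So \eqref{E:ss} gives $K_n(A)=H^n(F,\Z_A(n))$ for $n=1,2$. The resulting map to $K_n(F)$ is the reduced norm. Indeed, the two maps agree over the function field of the Severi--Brauer variety of $A$, and $K_n(F)$ injects into $K_n$ of that field (\cite{Su2} for $n=2$). Now apply the theorem with $p=q=n$.
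\end{proof}

\section{Applications to $K$-groups over number fields}

In this section $F$ is a number field with $r_1>0$ real places, and $A$ has $2$-power index. For a real place $v$, we let $F_v$ denote the real closure of $F$ at $v$. It is isomorphic to the field $k$ of real algebraic numbers. We determine the differentials in \eqref{E:ss}, first over $k$ and then over $F$.

\subsection{Motivic cohomology of number fields}\label{ss:nf}
We recall the untwisted groups, for $q\geq1$. The following statements are standard consequences of the Beilinson--Lichtenbaum theorem, of Poitou--Tate duality, and of theorems of Quillen, Borel and Soul\'e; see \cite{RW} and \cite{We} chapter VI.

\begin{enumerate}
\item[(a)] $H^p(F,\Z(q))=0$ for $p\leq0$.
\item[(b)] The map $H^p(F,\Z(q))\to\bigoplus_vH^p(F_v,\Z(q))$ is surjective for $p=2$ and bijective for $p\geq3$.
\item[(c)] For $q\geq2$, the group $H^1(F,\Z(q))$ is finitely generated, with torsion subgroup $H^0(F,\Q/\Z(q))\simeq\Z/w_q$. Its rank is $r_1+r_2$ for $q$ odd and $r_2$ for $q$ even. The number $w_q$ is even, and $w_q=2$ for $q$ odd.
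\item[(d)] The group $H^1(k,\Z(q))$ is the sum of a uniquely divisible group and of $\Z/2$ for $q$ odd, or $\Q/\Z$ for $q$ even. For $p\neq1$, the group $H^p(k,\Z(q))$ is $\Z/2$ if $2\leq p\leq q$ and $p\equiv q\bmod2$, and is zero otherwise.
\end{enumerate}

For $p\geq1$ and $j\geq0$, let
\[
x_{p,j}\in H^p(k,\Z(p+2j))
\]
be the element of order $2$. Its image in $H^p(k,\Z/2)=\Z/2$ is nonzero. Hence $\rho\,x_{p,j}=x_{p+1,j}$. In the spectral sequence it has total degree $p+4j$.

\subsection{Real closed fields}
Let $D_0=k$ and $D_1=(-1,-1)_k$. Suslin \cite{Su1} identified the $K$-groups with finite coefficients of $\R$ and of the real quaternions with those of $KO$ and $KSp$, in positive degrees; see also \cite{We} VI.3. The same groups are obtained over $k$. Indeed, by \ref{ss:motives}(d) and Proposition \ref{P:quat}, the inclusion $k\subset\R$ induces an isomorphism on the initial terms of \eqref{E:ss} with finite coefficients. Thus
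\[
K_n(D_\epsilon;\Q/\Z)\simeq\pi_{n+4\epsilon}(KO;\Q/\Z),\qquad n\geq1,\quad\epsilon\in\{0,1\}.
\]
The torsion subgroup of $K_n$ is a quotient of $K_{n+1}(-;\Q/\Z)$. For $j\geq0$ we deduce:
\begin{align}
&K_{4j+4}(D_\epsilon)\text{ is torsion-free if }j\equiv\epsilon\bmod2,\label{E:Su1}\\
&\text{every finite subgroup of }K_{4j+3}(D_\epsilon)\text{ is cyclic}.\label{E:Su2}
\end{align}

By Proposition \ref{P:quat}, the part of positive weight of the initial term for $D_\epsilon$ is the sum of a divisible group, lying in $p=1$, and of the groups $\Z/2\cdot x_{p,j}$ with $p\geq1$ and $j\geq\epsilon$.

\begin{lemma}\label{L:real}
Let $j\geq\epsilon$ with $j\equiv\epsilon\bmod2$, and let $p\geq1$. In the spectral sequence of $D_\epsilon$, the class $x_{p,j}$ is a permanent cycle, and
\[
d_2\,x_{p,j+1}=x_{p+3,j}.
\]
The classes of weight zero and the divisible classes are permanent cycles.
\end{lemma}

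\begin{proof}
The weight zero term is $K_0(D_\epsilon)$, and it survives. A differential starting in positive weight ends in degree $p\geq4$, where the groups are killed by $2$. So it vanishes on the divisible part.

Call $\{x_{p,j}\}_{p\geq1}$ the $j$-th row. Every differential lowers the index of the row, and $d_2$ lowers it by one. We argue by induction on $j$. If $j>\epsilon$, then $d_2$ is injective on row $j-1$ by induction. Since $d_2d_2=0$, it vanishes on row $j$. On the next page, the rows of index less than $j$ contribute only classes with $p\leq3$. So no higher differential starts from row $j$. If $j=\epsilon$, there is no row of smaller index. In all cases, row $j$ consists of permanent cycles.

The class $x_{4,j}$ has total degree $4j+4$. All terms of this total degree are torsion, so $K_{4j+4}(D_\epsilon)=0$ by \eqref{E:Su1}. Therefore $x_{4,j}$ is a boundary. The only possible source is $H^1(k,\Z(2j+3))$, through $d_2$. Hence $d_2x_{1,j+1}=x_{4,j}$. Multiplying by powers of $\rho$ gives the formula for all $p$.
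\end{proof}

\subsection{The $K$-groups of $A$}

\begin{proof}[Proof of Theorem \ref{T:nf}]
The weight zero term of \eqref{E:ss} is $K_0(A)$, and it survives. We consider only positive weights from now on. By Theorem \ref{T:main},
\[
H^p(F,\Z_A(q))=H^p(F,\Z(q))\quad(p\neq q),\qquad H^q(F,\Z_A(q))=\ker\sigma_1^{q,q}.
\]
These groups vanish for $p\leq0$. By \ref{ss:nf}(b),
\[
H^p(F,\Z_A(q))\simeq\bigoplus_vH^p(F_v,\Z_A(q))\qquad\text{for }p\geq3.
\]
All differentials end in this range. So $d_2$ is determined by Lemma \ref{L:real}.

Namely, $d_2$ vanishes when $q-p$ is odd or zero, since its target is then zero. For $j\geq0$, the differential
\[
d_2:H^p(F,\Z(p+2j+2))\lra H^{p+3}(F,\Z_A(p+2j+3))
\]
is $\sigma_j^{p,p+2j+2}$, followed by the inclusion of the summand $(\Z/2)^{\Sigma_j}$. For $p\geq2$ its image is this whole summand, again by \ref{ss:nf}(b).

Since $\Sigma_j$ and $\Sigma_{j+1}$ are complementary, the next page vanishes for $p\geq5$. Its remaining terms are the following, for $j\geq0$.
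\[
\begin{array}{c|c|c}
(p,q)&\text{total degree}&\text{group}\\[2pt] \hline
(1,2j+1)&4j+1&\ker\sigma_{j+1}^{1,2j+1}\rule{0pt}{14pt}\\[3pt]
(2,2j+2)&4j+2&\ker\sigma_{j+1}^{2,2j+2}\\[3pt]
(1,2j+2)&4j+3&H^1(F,\Z(2j+2))\\[3pt]
(3,2j+3)&4j+3&(\Z/2)^{\Sigma_j}\\[3pt]
(2,2j+3)&4j+4&H^2(F,\Z(2j+3))\\[3pt]
(4,2j+4)&4j+4&\coker\,\sigma_j^{1,2j+3}
\end{array}
\]
The higher differentials raise $p$ by at least $5$, so they vanish. In each total degree, the term of larger weight is a subgroup of the abutment. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:odd}]
(1) We have $H^1(F,\Z(2j+1))\simeq\Z^{r_1+r_2}\oplus\Z/2$. Its element of order $2$ restricts to $x_{1,j}$ at every real place. So this element lies in the finite index subgroup $\ker\sigma_{j+1}^{1,2j+1}$ if and only if $\Sigma_{j+1}$ is empty.

(2) Put $w=w_{2j+2}$. By Theorem \ref{T:nf}, the group $K_{4j+3}(A)$ is finitely generated of rank $r_2$. Its torsion subgroup $T$ is an extension of $\Z/w$ by $(\Z/2)^{\Sigma_j}$. If $\Sigma_j$ is empty, we are done.

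Otherwise choose $v\in\Sigma_j$, and let $y\in T$ lift a generator of $\Z/w$. The torsion subgroup of $H^1(F,\Z(2j+2))$ injects into $H^1(F_v,\Z(2j+2))$, and the class $x_{3,j}$ survives over $F_v$. So the image of $T$ in $K_{4j+3}(A_{F_v})$ is an extension of $\Z/w$ by $\Z/2$. It is cyclic by \eqref{E:Su2}. As $w$ is even, it is generated by the image of $y$. Thus $y$ has order $2w$, and $wy$ is a nonzero element of $(\Z/2)^{\Sigma_j}$. Choosing a complement to $wy$ in this group gives
\[
T\simeq\Z/2w\oplus(\Z/2)^{|\Sigma_j|-1}.\qedhere
\]
\end{proof}

\end{document}
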